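\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dmax}{\delta_{i,\max}}
\newcommand{\dmin}{\delta_{i,\min}}
\newcommand{\tl}{\tilde{\ell}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\tom}{\tilde{\omega}}

\begin{document}

\title{Optimal conditions for decay of correlations\\ in hyperbolic systems with countable Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the piecewise hyperbolic maps of the square introduced by Jakobson and Newhouse. We prove exponential decay of correlations whenever the widths $\delta_i$ of the Markov rectangles satisfy $\sum\delta_i^s<\infty$ for some $s<1$, and we show that it can fail for every other sequence of widths. This removes the strong contraction and bounded initial variation hypotheses of Jakobson and Simonelli, and replaces their condition on the widths by the optimal one. We obtain similar criteria for slower rates, and the central limit theorem under a finite entropy condition. With bounded initial variation, correlations decay at least polynomially for arbitrary widths. Without it, the SRB measure need not be unique.
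\end{abstract}

\section{Introduction}

The Folklore Theorem gives an absolutely continuous invariant measure for an expanding interval map with countably many full branches and bounded distortion, see \cite{Adler}. Jakobson and Newhouse \cite{JN1}, \cite{JN2} proved a two-dimensional version, motivated by the maps induced from H\'enon-like systems. Their distortion condition D1 lets second derivatives be as large as the squares of first derivatives. As a result $\log D^uF$ may have no uniform modulus of continuity along stable manifolds. General schemes such as \cite{Young}, \cite{CZ} postulate regularity of the stable holonomy, and so do not apply directly.

Exponential decay of correlations has been obtained in this class under additional hypotheses of two kinds. The first is a stronger distortion condition. Jakobson \cite{J1} bounds second derivatives by first derivatives. Fakhari, Hedyehloo and Soufi \cite{FHS} bound them by a constant; they need no condition on the widths and allow the images to overlap. The second kind, used in \cite{J2} and by Jakobson and Simonelli \cite{JS}, is that contraction dominates expansion. The closest result to ours is that of \cite{JS}. It keeps D1, and assumes exponentially small widths (G3), still stronger contraction (H5), and bounded initial variation (BIV).

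Here we show that H5 and BIV are unnecessary for exponential decay, and we find the exact condition which should replace G3. In particular, the original hypotheses of Jakobson and Newhouse imply the central limit theorem but do not imply exponential decay. We also describe what survives when no condition like G3 is imposed.

The starting point is that D1 makes $1/D^uF$ a uniformly Lipschitz function of the point and the direction, however badly its logarithm behaves. This is enough to couple the itineraries of points on two unstable curves. For arbitrary widths we add a second observation. Since the images of the rectangles are disjoint, most unlikely words contract very strongly. So the thin rectangles which interrupt the coupling can also be used to restore it.

Several of our tools are borrowed. Standard pairs come from the work of Dolgopyat and Chernov, see \cite{CD}. Step by step maximal coupling combined with a renewal inequality is the method of Bressaud, Fern\'andez and Galves \cite{BFG}. The estimates of renewal functions by truncated means follow Erickson \cite{Er}. Our examples are inspired by the long memory chains of \cite{BK}, \cite{CFF}, and by Stenflo's realization of such chains as iterated function systems \cite{St}.

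\section{The models and the results.}

\begin{enumerate}

\item \textbf{The maps.}

Let $Q=[0,1]^2$, with the maximum norm, and let $0<\alpha<1$. For $i=1,2,\ldots$ let $E_i\subset Q$ be a closed full height rectangle, bounded by two disjoint $C^1$ graphs $x(y)$ with $|x'|\le\alpha$. A $C^2$ diffeomorphism $f_i$, defined near $E_i$, maps $E_i$ onto a full width strip $S_i\subset Q$ bounded by two graphs $y(x)$ with $|y'|\le\alpha$. It sends the lateral sides of $E_i$ into the two lateral sides of $Q$. We put $F=(F_1,F_2)=f_i$ on $E_i$; the choice on common sides is irrelevant.

Write $\delta_z(E_i)$ for the length of the horizontal section of $E_i$ through $z$, and $\dmin$, $\dmax$ for its extreme values.

\item \textbf{Geometric, hyperbolicity and distortion conditions.}

We call $F$ a \emph{JN map} if the following hold for some $K_0>1$ and $C_0>0$.
\begin{enumerate}
\item[G1.] The $E_i$ have disjoint interiors, and so do the $S_i$.
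\item[G2.] The union of the $E_i$ has full Lebesgue measure in $Q$.
\item[H1.] $|F_{2x}|+\alpha|F_{2y}|+\alpha^2|F_{1y}|\le\alpha|F_{1x}|$.
\item[H2.] $|F_{1x}|-\alpha|F_{1y}|\ge K_0$.
\item[H3.] $|F_{1y}|+\alpha|F_{2y}|+\alpha^2|F_{2x}|\le\alpha|F_{1x}|$.
\item[H4.] $|F_{1x}|-\alpha|F_{2x}|\ge K_0|\det DF|$.
\item[D1.] $|D^2F(z)|\,\delta_z(E_i)\le C_0|F_{1x}(z)|$ for $z\in E_i$, where $|D^2F|$ is the largest modulus of a second partial derivative.
\end{enumerate}

A \emph{stable manifold} is the set of points with a given forward itinerary, and an \emph{unstable manifold} is the set of points with a given backward itinerary. By an \emph{SRB measure} we mean an invariant probability which is an average of absolutely continuous measures on unstable manifolds. Its \emph{basin} is the set of points whose Birkhoff averages of continuous functions converge to the integrals. Let $\mathcal H_\gamma$ be the space of $\gamma$-H\"older functions on $Q$, with norm $\|\cdot\|_\gamma$, and let
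\[
\Cor_n(f,g)=\int f\,(g\circ F^n)\,d\mu-\int f\,d\mu\int g\,d\mu .
\]

\item \textbf{Conditions used in earlier results.}

Jakobson and Newhouse \cite{JN2} construct an SRB measure with a basin of full measure when $-\sum\dmax\log\dmin<\infty$. Jakobson and Simonelli \cite{JS} obtain exponential decay of correlations and the central limit theorem under three further conditions.
\begin{enumerate}
\item[G3.] $C^{-1}a^i\le\dmin\le\dmax\le Cb^i$, with $0<a\le b<1$.
\item[H5.] $Df_i^{-1}$ expands the stable cone by at least $a_1^{-i}$, with $0<a_1<a$.
\item[BIV.] The oscillation of $\log|F_{1x}|$ on $E_i$ is bounded uniformly in $i$.
\end{enumerate}
By (\ref{width}) below, BIV is equivalent to $\sup_i\dmax/\dmin<\infty$. We never assume G3 or H5, and we assume BIV only where this is stated.

\item \textbf{Statement of the main theorems.}

Let $(\delta_i)$ be a probability vector with positive entries. A JN map is \emph{of type} $(\delta_i)$ if $\delta_i/3\le\dmin\le\dmax\le3\delta_i$ for all $i$. Such a map satisfies BIV, and has a unique SRB measure by Theorem \ref{thmC}(a).

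\begin{theorem}[Exponential Decay of Correlations]\label{thmA}
\mbox{}

{\rm(a)} Let $F$ be a JN map with $\sum_i\dmax^{\,s}<\infty$ for some $s<1$. Then $F$ has a unique SRB measure $\mu$, its basin has full Lebesgue measure, and for each $\gamma\in(0,1]$ there are $C,c>0$ such that
\[
|\Cor_n(f,g)|\le C\|f\|_\gamma\|g\|_\gamma\,e^{-cn}\qquad(f,g\in\mathcal H_\gamma,\ n\ge0).
\]
The same holds if $g$ is only bounded, Borel, and uniformly $\gamma$-H\"older along stable manifolds, with the corresponding norm.

{\rm(b)} If $\sum_i\delta_i^s=\infty$ for all $s<1$, then there are a JN map of type $(\delta_i)$ and a $C^\infty$ function $f$ such that $\Cor_n(f,f)$ does not decay exponentially.
\end{theorem}

Thus widths of order $i^{-q}$ suffice, for any $q>1$. Slower rates are governed by the function
\[
\Omega(t)=\sum_i\min(\dmax,e^{-t}),\qquad t\ge0 .
\]
For instance, widths of order $i^{-1}(\log i)^{-1-p}$ give $\Omega(t)\asymp t^{-p}$.

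\begin{theorem}[Other Rates]\label{thmB}
Let $r(t)=t^{-p}$ with $p>1$, or $r(t)=\exp(-t^p)$ with $0<p\le1$.

{\rm(a)} Let $F$ be a JN map with $\Omega(t)=O(r(ct))$ for some $c>0$. Then $F$ has a unique SRB measure, its basin has full Lebesgue measure, and for each $\gamma$ there are $C,c'>0$ such that $|\Cor_n(f,g)|\le C\|f\|_\gamma\|g\|_\gamma\,r(c'n)$ for $n\ge1$.

{\rm(b)} If $\sum_i\min(\delta_i,e^{-t})$ is not $O(r(ct))$ for any $c>0$, then there are a JN map of type $(\delta_i)$ and a $C^\infty$ function $f$ such that $\Cor_n(f,f)$ is not $O(r(cn))$ for any $c>0$.
\end{theorem}

We have $\Omega(t)\le e^{-(1-s)t}\sum\dmax^{\,s}$ and $\#\{i:\dmax\ge e^{-t}\}\le e^t\Omega(t)$. So the hypothesis of Theorem \ref{thmA}(a) says exactly that $\Omega$ decays exponentially. Apart from the larger class of functions $g$, Theorem \ref{thmA} is the case $r(t)=e^{-t}$ of Theorem \ref{thmB}.

\begin{theorem}[Arbitrary Widths]\label{thmC}
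\mbox{}

{\rm(a)} Every JN map satisfying BIV has a unique SRB measure, its basin has full Lebesgue measure, and for some $\beta>0$
\[
|\Cor_n(f,g)|\le C_\gamma\|f\|_\gamma\|g\|_\gamma\,n^{-\beta}.
\]
If in addition $\Omega(t)=O(1/t)$, this holds for every $\beta<1$.

{\rm(b)} For any $p,\beta\in(0,1)$ there are a JN map with BIV and $\Omega(t)=O(t^{-p})$, and a $C^\infty$ function $f$, such that $\Cor_n(f,f)$ is not $O(n^{-\beta})$.

{\rm(c)} For any $p\in(0,1)$ there is a JN map with $\Omega(t)=O(t^{-p})$ which has two distinct SRB measures.
\end{theorem}

\begin{theorem}[Central Limit Theorem]\label{thmD}
Let $F$ be a JN map with $-\sum_i\dmax\log\dmax<\infty$. Then $F$ has a unique SRB measure $\mu$, its basin has full Lebesgue measure, and correlations of H\"older functions are summable. If $f\in\mathcal H_\gamma$ and $\int f\,d\mu=0$, then $n^{-1/2}\sum_{k<n}f\circ F^k$ converges in law under $\mu$ to a centered normal distribution. The variance is zero if and only if $f$ has zero sum over the periodic orbit of every periodic itinerary.
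\end{theorem}

\begin{Rem}
In the arXiv version of \cite{JS} the function $g$ is taken in $L^\infty(\mu)$. Some regularity along stable manifolds is needed, however. If $F$ is invertible modulo $\mu$, the functional $g\mapsto\Cor_n(f,g)$ on $L^\infty(\mu)$ has norm $\|f-\int f\,d\mu\|_{L^1}$ for every $n$. By the uniform boundedness principle, no rate then holds for all $g$ unless $f$ is constant almost everywhere. Theorem \ref{thmA}(a) includes all bounded Borel functions of the forward itinerary.
\end{Rem}

\end{enumerate}

\section{Unstable curves, standard pairs and SRB measures.}

Put $\lambda=1/K_0$. The letters $C,c$ denote positive constants which may change from line to line. They depend only on $F$, $\gamma$ and the rate under discussion. We assume throughout that $\sum\dmax<\infty$. This holds in all four theorems; under BIV it follows from $\sum\dmin\le1$.

\begin{enumerate}

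\item \textbf{Estimates of derivatives.}

By H1 and H2, $DF$ preserves the unstable cone $|v_2|\le\alpha|v_1|$ and expands it by at least $K_0$. By H3 and H4, $DF^{-1}$ does the same to the stable cone $|v_1|\le\alpha|v_2|$. Also $|F_{1y}|\le\alpha|F_{1x}|$.

On a horizontal section of $E_i$ the function $|F_{1x}|$ has integral $1$, and by D1 its logarithm oscillates by at most $C_0$. Hence
\begin{equation}\label{width}
e^{-C_0}\le|F_{1x}(z)|\,\delta_z(E_i)\le e^{C_0},\qquad |D^2F|\le C|F_{1x}|^2 .
\end{equation}
So on $E_i\times[-\alpha,\alpha]$ the function $H(z,v)=(F_{1x}(z)+vF_{1y}(z))^{-1}$ satisfies
\begin{equation}\label{H}
|H|\le\lambda,\qquad|\nabla H|\le C ,
\end{equation}
uniformly in $i$.

\item \textbf{Unstable curves.}

An \emph{unstable curve} is a function $u:[0,1]\to[0,1]$ with $|u'|\le\alpha$ and $u'$ Lipschitz. We identify it with its graph. The sets $I_i(u)=\{x:(x,u(x))\in E_i\}$ are intervals with disjoint interiors. The bounds on slopes give
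\begin{equation}\label{I}
(1-\alpha^2)|I_i(u)|\le\delta_z(E_i)\le(1+\alpha^2)|I_i(u)|\qquad(z\in u\cap E_i).
\end{equation}
They also show that the endpoints of $I_i(u)$ move by at most $C\|u-\tu\|_\infty$ when $u$ is replaced by $\tu$. So $\sum_i|I_i(u)|$ is continuous in $u$, by dominated convergence. By G2 and Fubini's theorem it equals $1$ for the curve $(1-\epsilon)u+t$, for almost every $t\in[0,\epsilon]$. Therefore $\sum_i|I_i(u)|=1$ for every $u$.

The image $f_i(u\cap E_i)$ is an unstable curve, denoted $u[i]$. Let $h=h_{u,i}:[0,1]\to I_i(u)$ be the inverse of $x\mapsto F_1(x,u(x))$. Then $h'=H((h,u\circ h),u'\circ h)$, and (\ref{H}) gives
\begin{equation}\label{dist}
|h'|\le\lambda,\qquad\Lip(\log|h'|)\le C(1+\Lip u').
\end{equation}

For a word $w=w_0\ldots w_{n-1}$ put $u[w]=u[w_0]\cdots[w_{n-1}]$. When $w$ is fixed we write $u_k=u[w_0\ldots w_{k-1}]$. Each $x\in[0,1]$ then determines points
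\begin{equation}\label{orbit}
z_k=(x_k,u_k(x_k)),\qquad z_{k+1}=f_{w_k}(z_k),\qquad x_n=x ,
\end{equation}
and $|dx_k/dx|\le\lambda^{n-k}$. Tildes denote the same objects for a second curve $\tu$, with the same $w$ and $x$.

\begin{Lem}\label{geom}
{\rm(a)} For $k<n$ the points $z_k,\tz_k$ are joined inside $E_{w_k}$ by an arc tangent to the stable cone. For $k\le n$ we have $|z_k-\tz_k|\le\min(\lambda^k,C\|u_k-\tu_k\|_\infty)$. In particular $\|u[w]-\tu[w]\|_\infty\le\lambda^n$.

{\rm(b)} $\sum_{|w|=n}\|u[w]-\tu[w]\|_{L^1}\le1$.

{\rm(c)} $\Lip(u[w]')\le C(1+\lambda^n\Lip u')$.
\end{Lem}

\begin{proof}
(a) A stable arc crosses a graph of slope at most $\alpha$ at most once. So a stable arc in $Q$ with both ends in $S_i$ lies in $S_i$. We can therefore pull back the vertical segment $[z_n,\tz_n]$ along $w$, one letter at a time. Each step multiplies its height by at least $K_0$, and the last arc has height at most $1$. This gives the bound $\lambda^k$. The other bound follows from $|z_k-\tz_k|\le\|u_k-\tu_k\|_\infty+\alpha^2|z_k-\tz_k|$.

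(b) Define $S_{wi}=f_i(S_w\cap E_i)$ inductively. The proof of (a) shows that the region between $u[w]$ and $\tu[w]$ lies in $S_w$. By G1 and induction, the sets $S_w$ with $|w|=n$ overlap only in sets of zero area.

(c) Put $H_k=H(z_k,u_k'(x_k))$ and $\mathbf v=(1,u_k')$. Almost everywhere,
\[
u_{k+1}''=H_k^2\big(D^2F_2(\mathbf v,\mathbf v)-u_{k+1}'D^2F_1(\mathbf v,\mathbf v)\big)+H_k^3\det DF(z_k)\,u_k'' .
\]
The first term is bounded, by (\ref{width}). Let $M$ be the product of $j$ consecutive matrices $DF(z_k)$. The product of the corresponding coefficients of $u_k''$ is $\det M/(M_{11}+vM_{12})^3$ for some $|v|\le\alpha$. The vector $M^{-1}(0,1)=(-M_{12},M_{11})/\det M$ is in the stable cone and has norm at least $K_0^j$. Hence $|M_{12}|\le\alpha|M_{11}|$ and $|\det M|\le\lambda^j|M_{11}|$. Since also $|M_{11}+vM_{12}|\ge1$, the product has modulus at most $\lambda^j/(1-\alpha^2)$. Iterating the formula proves (c).
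\end{proof}

Applying (a) to horizontal lines, we see that any two points $z,\tz$ which follow the same word of length $n$ satisfy
\begin{equation}\label{shadow}
|F^kz-F^k\tz|\le\lambda^k+\lambda^{n-k}\qquad(0\le k\le n).
\end{equation}

\item \textbf{Standard pairs.}

A \emph{pair} $\ell=(u,\rho)$ consists of an unstable curve and a positive probability density on $[0,1]$. We regard it as the measure $\rho\,dx$ lifted to $u$. Put
\[
p_\ell(i)=\int_{I_i(u)}\rho\,dx,\qquad
\ell[i]=\Big(u[i],\ \frac{(\rho\circ h_{u,i})\,|h_{u,i}'|}{p_\ell(i)}\Big).
\]
Then $F_*\ell=\sum_ip_\ell(i)\,\ell[i]$. Almost every point of $u$ has a unique itinerary and is determined by it. Given that the itinerary begins with $w$, the next symbol has law $p_{\ell[w]}$.

Let $\eta=\ldots\eta_{-2}\eta_{-1}$ be a \emph{past}, that is, a left infinite word. By Lemma \ref{geom}, the images of the bottom of $Q$ under the words $\eta_{-n}\ldots\eta_{-1}$ converge in $C^1$, uniformly in $\eta$, to a curve $u^\eta$ with $\Lip(u^\eta)'\le C$. This curve is the unstable manifold of $\eta$.

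Now put the density $1$ on the unstable manifold of $\ldots\eta_{-n-2}\eta_{-n-1}$ and apply the word $\eta_{-n}\ldots\eta_{-1}$. This gives a density on $u^\eta$. By (\ref{dist}), the logarithms of the $n$-th and $(n+1)$-st densities differ by $O(\lambda^n)$. In the limit we get a pair $\ell^\eta$, continuous in $\eta$ for the product topology, with $\ell^\eta[i]=\ell^{\eta i}$.

A pair is \emph{standard} if it is one of the $\ell^\eta$, or a horizontal line with density $1$, or the image of such a line under a word. This class is preserved by $\ell\mapsto\ell[i]$. By Lemma \ref{geom}(c), (\ref{dist}) and (\ref{I}), all standard pairs satisfy
\begin{equation}\label{std}
\Lip u'\le C,\qquad\Lip\log\rho\le C,\qquad c\,\dmin\le p_\ell(i)\le C|I_i(u)|\le C\dmax .
\end{equation}
For two standard pairs put $e=\|u-\tu\|_\infty+\|u'-\tu'\|_\infty$. The function $u-\tu$ and its derivative are uniformly bounded and uniformly Lipschitz, so elementary interpolation gives
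\begin{equation}\label{interp}
e^2\le C\|u-\tu\|_\infty,\qquad e^4\le C\|u-\tu\|_{L^1}.
\end{equation}

\item \textbf{Existence of SRB measures.}

Consider the Markov chain on pasts which moves from $\eta$ to $\eta i$ with probability $p_{\ell^\eta}(i)$. These probabilities are continuous in $\eta$ and bounded by the summable sequence $C\dmax$. So the chain is Feller, and its laws starting from $\ldots111$ are tight. The Krylov--Bogolyubov argument gives a stationary law.

Any stationary law defines a measure $\hat\mu$ on two-sided sequences $\omega$, invariant under the shift $\sigma$. Given the past $\eta$, the future is distributed as the itinerary under $\ell^\eta$. Let $\pi(\omega)$ be the point of $u^\eta$ with itinerary $\omega_0\omega_1\ldots$. The map $\pi$ is continuous by (\ref{shadow}), and
\begin{equation}\label{srb}
\mu=\pi_*\hat\mu=\int\ell^\eta\,d\hat\mu
\end{equation}
is an SRB measure.

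\end{enumerate}

\section{Coupling of itineraries and proofs of the upper bounds.}

\begin{enumerate}

\item \textbf{The coupling.}

Given standard pairs $\ell,\tl$, choose symbols $\omega_0,\tom_0$ with laws $p_\ell,p_{\tl}$ so that
\[
\PP(\omega_0=\tom_0=i)=\min(p_\ell(i),p_{\tl}(i)),
\]
the two remainders being coupled independently. Repeat with $\ell[\omega_0]$ and $\tl[\tom_0]$, and so on. The sequences $\omega,\tom$ are the itineraries of two points with laws $\ell,\tl$.

A \emph{mismatch} is a time $n$ with $\omega_n\ne\tom_n$. Let $\tau_N$ be the first mismatch at or after time $N$. Put
\[
D_n=\sup_{\ell,\tl}\PP(\omega_n\ne\tom_n),\qquad D_{-1}=1 .
\]
After each step the construction restarts from two standard pairs. Hence $D_n$ is nonincreasing.

\begin{Lem}\label{rec}
Let $N\ge1$. Suppose that for any two standard pairs there is an event $G$, determined by the times before $N$, with $\PP(G)\ge c_*$ and $\PP(G\cap\{\tau_N=N+k\})\le b_k$ for all $k\ge0$. Then
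\[
D_{N+j}\le(1-c_*)D_j+\sum_{k=0}^jb_kD_{j-k-1}\qquad(j\ge0).
\]
\end{Lem}

\begin{proof}
Outside $G$, restart at time $N$. On $G$, a mismatch at $N+j$ forces $\tau_N\le N+j$, and we restart just after $\tau_N$.
\end{proof}

\item \textbf{The probability of a first mismatch.}

By (\ref{std}) there is $\kappa>0$ such that $p_\ell(1),p_\ell(2)\ge\kappa$ for all standard pairs. Fix $\ell,\tl$ and a nonempty set $A$ of symbols. For an infinite word $w$, let $\ell_k=(u_k,\rho_k)$ and $\tl_k$ be the images of $\ell$ and $\tl$ under $w_0\ldots w_{k-1}$. Let $e_k$ be the $C^1$ distance between their curves, and put
\[
\bar p_k(i)=\min(p_{\ell_k}(i),p_{\tl_k}(i)),\qquad\Delta_k=1-\sum_i\bar p_k(i)\le1-\kappa .
\]
Define a law $\PP^*$ on words as follows. The letter $w_0$ has law proportional to $\one_A\bar p_0$. For $k\ge1$, the letter $w_k$ has conditional law $\bar p_k/(1-\Delta_k)$.

Let $\mathcal A$ be the event $\{\omega_0=\tom_0\in A\}$. Then $\PP(\tau_0\ge k\mid\mathcal A)=\EE^*\prod_{1\le j<k}(1-\Delta_j)$. Using $1-\Delta_j\ge e^{-\Delta_j/\kappa}$ and Jensen's inequality, we get for $k\ge1$
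\begin{equation}\label{surv}
\PP(\tau_0\ge k\mid\mathcal A)\ge\exp\Big(-\frac1\kappa\sum_{1\le j<k}\EE^*\Delta_j\Big),
\qquad\PP(\tau_0=k\mid\mathcal A)\le\EE^*\Delta_k .
\end{equation}

Put $\psi(x)=\sum_i\min(\dmax,\sqrt{x\,\dmax})$. This function is bounded and nondecreasing, and $\psi(Kx)\le K\psi(x)$ for $K\ge1$. Splitting the sum at $\dmax=e^{-t/2}$ and using $\Omega(t)\ge ce^{-t}$, we get
\begin{equation}\label{psi}
\psi(e^{-t})\le Ce^{-t/4}+\sum_{\dmax\le e^{-t/2}}\dmax\le C\,\Omega(t/4).
\end{equation}
The next estimate takes the place of H\"older continuity of $\log D^uF$.

\begin{Prop}\label{key}
Let $\theta=\sqrt\lambda$. Uniformly in $\ell,\tl,A$ and $k\ge1$,
\[
\EE^*\Delta_k\le C\theta^k+C\sum_{j=1}^k\theta^{k-j}\,\EE^*\psi(e_j).
\]
\end{Prop}

\begin{proof}
We have $|I_i(u_k)\setminus I_i(\tu_k)|\le C\min(\dmax,e_k)$. Therefore
\begin{equation}\label{tv}
\Delta_k=\sum_i\big(p_{\ell_k}(i)-p_{\tl_k}(i)\big)^+\le C\psi(e_k)+\|\rho_k-\tilde\rho_k\|_\infty .
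\end{equation}
Use the points (\ref{orbit}) with $n=k$, and let $H_j=H(z_j,u_j'(x_j))$. Then
\[
\log\frac{\rho_k(x)}{\tilde\rho_k(x)}=\mathrm{const}+\log\frac{\rho(x_0)}{\tilde\rho(\tilde x_0)}+\sum_{j<k}\log\Big|\frac{H_j}{\tilde H_j}\Big| .
\]
We estimate the oscillation in $x$ of each term. For the term with $\rho$ it is at most $C\lambda^k$. For the $j$-th term of the sum it is at most $C\lambda^{k-j}$, by (\ref{dist}).

There is a second bound for the $j$-th term. Put $\xi_j=\min(1,e_j/|I_{w_j}(u_j)|)$. Lemma \ref{geom}(a), (\ref{H}) and (\ref{std}) give $|H_j-\tilde H_j|\le Ce_j$, and (\ref{dist}) gives $|H_j|\ge c|I_{w_j}(u_j)|$. If $\xi_j$ is below a small constant, the $j$-th term therefore has modulus at most $C\xi_j$. Otherwise its oscillation is at most $C\xi_j$ by the first bound. In both cases the oscillation is at most
\[
C\min(\lambda^{k-j},\xi_j)\le C\theta^{k-j}\sqrt{\xi_j}.
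\]
The densities $\rho_k,\tilde\rho_k$ are uniformly bounded, and they agree at some point because both have integral $1$. Since $\xi_0\le1$, we obtain
\begin{equation}\label{dens}
\|\rho_k-\tilde\rho_k\|_\infty\le C\theta^k+C\sum_{1\le j<k}\theta^{k-j}\sqrt{\xi_j}.
\end{equation}
For $j\ge1$ the conditional probability of $w_j=i$ is at most $C|I_i(u_j)|$. Hence
\[
\EE^*\big(\sqrt{\xi_j}\mid w_0\ldots w_{j-1}\big)\le C\sum_i\min\Big(|I_i(u_j)|,\sqrt{e_j|I_i(u_j)|}\Big)\le C\psi(e_j).
\]
Taking expectations in (\ref{tv}) and (\ref{dens}) completes the proof.
\end{proof}

\item \textbf{The case of finite entropy.}

Since $\int_0^\infty\Omega=\sum\dmax(1-\log\dmax)$ and $\dmax\le\lambda$, the hypothesis of Theorem \ref{thmD} says that $\Omega$ is integrable.

\begin{Prop}\label{summable}
If $\Omega$ is integrable, then $\sum D_n<\infty$. If $\Omega(t)=O(r(ct))$, with $r$ as in Theorem \ref{thmB}, then $D_n=O(r(c'n))$ for some $c'>0$.
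\end{Prop}

\begin{proof}
Let $A$ be the set of all symbols. Lemma \ref{geom}(a) and (\ref{interp}) give $e_j\le C\theta^j$. By Proposition \ref{key} and (\ref{psi}), $\EE^*\Delta_k\le q_k:=C\Omega(ck)$, which is summable. By (\ref{surv}) there is $c_*\in(0,1)$, independent of the pairs, with $\PP(\tau_0=\infty)\ge c_*$. Also $\PP(\tau_0=k)\le q_k$ for $k\ge1$.

Choose $N\ge1$ with $\sum_{k\ge N}q_k\le c_*/2$. Lemma \ref{rec} with $G=\{\tau_0\ge N\}$ gives the convolution inequality $D\le d+a*D$ on the nonnegative integers, where
\[
d_n=\begin{cases}1,&n<N,\\ q_n,&n\ge N,\end{cases}\qquad
a_n=\begin{cases}0,&n<N,\\ 1-c_*,&n=N,\\ q_{n-1},&n>N.\end{cases}
\]
So $D\le\sum_{j\ge0}d*a^{*j}$. Since $\bar a=\sum a_n<1$, the sequence $D$ is summable.

Suppose $q_n=O(n^{-p})$. In each product contributing to $(d*a^{*j})_n$, one of the $j+1$ indices is at least $n/(j+1)$. Hence $D_n\le Cn^{-p}\sum_j(j+1)^{p+1}\bar a^{\,j-1}\le Cn^{-p}$.

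Suppose $q_n=O(e^{-cn^p})$ with $p\le1$. For small $\epsilon>0$ we have $\sum a_ne^{\epsilon n^p}<1$ and $\sum d_ne^{\epsilon n^p}<\infty$. The weight $e^{\epsilon n^p}$ is submultiplicative, so $\sum D_ne^{\epsilon n^p}<\infty$.
\end{proof}

\item \textbf{Arbitrary widths.}

When $\Omega$ is not integrable, we have no lower bound for the probability of never seeing a mismatch. Instead, for each $n$ we wait for a common rare symbol. It brings the two curves so close that, with probability bounded below, the next $n$ steps have no mismatch.

\begin{Prop}\label{poly}
Under BIV, $D_n=O(n^{-\beta})$ for some $\beta>0$. If also $\Omega(t)=O(1/t)$, this holds for all $\beta<1$.
\end{Prop}

\begin{proof}
Put $X_i=1-\log\dmax\ge1$ and $\bar\delta_i=\dmax/\sum_j\delta_{j,\max}$. By BIV and (\ref{std}),
\begin{equation}\label{biv}
c\,\bar\delta_i\le p_\ell(i)\le Ce^{-X_i}
\end{equation}
for all standard pairs. Define
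\[
T(t)=\sum_{X_i\ge t}\bar\delta_i,\qquad m(t)=\int_0^tT=\sum_i\bar\delta_i\min(X_i,t).
\]
Fix $n\ge1$. No constant below depends on $n$.

\emph{Step 1: choice of the rare symbols.} The function $t/m(t)$ is continuous, equals $1$ at $t=1$, and tends to infinity. So $s=n\,m(s)$ for some $s\ge1$. Define $s_1<s_2$ by $m(s_1)=m(s)/4$ and $m(s_2)=m(s)/2$. Then
\[
\int_{s_1}^{s_2}T\ge\frac14=\int_0^\infty\frac{dt}{4(1+t)^2},\qquad sT(s_2)\ge\int_{s_2}^sT=\frac{m(s)}2 .
\]
Hence some $s_0\in[s_1,s_2]$ satisfies
\begin{equation}\label{s0}
T(s_0)\ge\frac1{4(1+s_0)^2},\qquad T(s_0)\ge\frac1{2n},\qquad m(s_0)\ge\frac{m(s)}4 .
\end{equation}
Take $A=\{i:X_i\ge s_0\}$, and consider $\PP^*$ for any two standard pairs. For $k\ge1$ put $Y_k=X_{w_0}+\dots+X_{w_{k-1}}$. Then $Y_k\ge k$ and $Y_k\ge s_0+k-1$.

\emph{Step 2: unlikely words contract strongly.} For $j\ge1$ each of the symbols $1$ and $2$ has conditional probability at least $\kappa$. So the conditional probability of $w_j=i$ is at most $\min(1-\kappa,Ce^{-X_i})\le e^{-c_1X_i}$, for a suitable $c_1\in(0,1)$. By (\ref{biv}), a word of length $k$ thus has probability at most $CT(s_0)^{-1}e^{-c_1Y_k}$.

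Call such a word \emph{bad} if $e_k^4>e^{-c_1Y_k/2}$. By (\ref{s0}), a bad word has probability at most
\[
CT(s_0)^{-1}e^{-c_1(s_0+k-1)/2}\,e_k^4\le Ce^{-c_1k/2}\,e_k^4 .
\]
By (\ref{interp}) and Lemma \ref{geom}(b), the sum of $e_k^4$ over all words of length $k$ is at most $C$. So bad words have total probability at most $Ce^{-c_1k/2}$. For the other words we use the first inequality in (\ref{psi}). With $c_2=c_1/16$ this gives
\begin{equation}\label{tk}
\EE^*\psi(e_k)\le Ce^{-ck}+Ct_k,\qquad t_k:=\EE^*T(c_2Y_k).
\end{equation}

\emph{Step 3: the sum of the $t_k$.} Let $K(x)=\#\{k\ge1:Y_k<x\}$. We always have
\[
\sum_{k\ge1}\one_{\{Y_k<x\}}\min(X_{w_k},x)\le2x .
\]
By (\ref{biv}), the conditional mean of $\min(X_{w_k},x)$ given the earlier letters is at least $c\,m(x)$. Thus
\begin{equation}\label{K}
\EE^*K(x)\le Cx/m(x).
\end{equation}
Sort the values $Y_k<s$ into the intervals $[2^js_0,2^{j+1}s_0)$, $j\ge0$. By (\ref{K}) and (\ref{s0}),
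\[
\sum_{k=1}^{2n}t_k\le2nT(c_2s)+\frac C{m(s)}\sum_{j\ge0:\,2^js_0<s}2^js_0\,T(c_22^js_0).
\]
Since $T$ is nonincreasing, $T(c_2s)\le m(s)/(c_2s)=1/(c_2n)$, and the last sum is at most $(2/c_2)\int_0^sT$. So $\sum_{k=1}^{2n}t_k\le C$. The sequence $t_k$ is nonincreasing, so $t_{\lceil n/2\rceil}\le C/n$. Proposition \ref{key} and (\ref{tk}) now give
\begin{equation}\label{haz}
\sum_{k=1}^{2n}\EE^*\Delta_k\le C,\qquad
\sup_{k\ge n}\EE^*\Delta_k\le Ce^{-cn}+Ct_{\lceil n/2\rceil}\le\frac{\varepsilon_n}n ,
\end{equation}
with a bounded sequence $\varepsilon_n$ independent of the pairs.

Suppose that $\Omega(t)=O(1/t)$, so that $T(t)\le C/t$. We claim that $kt_k\to0$ uniformly in the pairs and in $A$, so that we may take $\varepsilon_n\to0$. If $m$ is bounded, then $tT(t)\to0$, and the claim follows from $Y_k\ge k$. If $m$ is unbounded, then for each $M>1$, by (\ref{K}),
\[
kt_k\le C\,\EE^*\frac k{Y_k}\le\frac CM+C\,\PP^*\big(K(Mk)\ge k\big)\le\frac CM+\frac{CM}{m(Mk)} .
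\]
Letting $k\to\infty$ and then $M\to\infty$ proves the claim.

\emph{Step 4: the recursion.} Return to the coupling. By (\ref{biv}) and (\ref{s0}), at each time $j$ the event $\omega_j=\tom_j\in A$ has conditional probability at least $c/n$. Let $G$ be the event that this first happens at some time $j<n$, and that there is no mismatch in $[j,2n)$.

Apply (\ref{surv}) and (\ref{haz}) to the two pairs present at time $j$. We get $\PP(G)\ge c_*$ for some $c_*\in(0,1)$ independent of $n$, and $\PP(G\cap\{\tau_{2n}=2n+k\})\le\varepsilon_n/n$ for all $k\ge0$. By Lemma \ref{rec},
\begin{equation}\label{rec2}
D_{2n+j}\le(1-c_*)D_j+\frac{\varepsilon_n}n\sum_{k=-1}^{j-1}D_k\qquad(n\ge1,\ j\ge0).
\end{equation}

\emph{Step 5: solution of the recursion.} Let $\vartheta,\beta\in(0,1)$, and assume that $D_k\le B(k+2)^{-\beta}$ for $-1\le k<N$. Use (\ref{rec2}) with $n=\lfloor\vartheta N/2\rfloor$ and $j=N-2n$. This gives
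\[
D_N\le B(N+2)^{-\beta}\Big[(1-c_*)(1-\vartheta)^{-\beta}+\frac{2\varepsilon_n(1-\vartheta)^{1-\beta}}{\vartheta(1-\beta)}+o(1)\Big],
\]
where $o(1)\to0$ as $N\to\infty$, independently of $B$.

In general, choose $\vartheta$ so close to $1$ that the second term is at most $c_*/4$ for all $\beta\le1/2$. Then choose $\beta\le1/2$ so small that the first term is at most $1-c_*/2$. If $\varepsilon_n\to0$, take instead any $\beta<1$, and choose $\vartheta$ so small that the first term is at most $1-c_*/2$. In both cases the bracket is less than $1$ for all $N$ beyond some $N_0$. The induction then works with $B=(N_0+2)^\beta$.
\end{proof}

\item \textbf{Decay of correlations and uniqueness.}

Fix a measure $\mu$ as in (\ref{srb}), and let $g\in\mathcal H_\gamma$ have $\int g\,d\mu=0$. Let $z,\tz$ be the coupled points on two standard pairs $\ell,\tl$. Let $k\ge1$ be the least integer, possibly infinite, such that $[n-k,n+k)$ contains a mismatch.

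Each value $k\le n/2$ has probability at most $2D_{\lfloor n/2\rfloor}$, and for it (\ref{shadow}) gives $|F^nz-F^n\tz|\le2\lambda^{k-1}$. If $k>n/2$, this distance is at most $2\lambda^{\lfloor n/2\rfloor}$. We sum over $k$ and average over $\tl=\ell^\eta$, and obtain
\begin{equation}\label{equi}
\Big|\int g\circ F^n\,d\ell\Big|\le C\|g\|_\gamma R_n,\qquad R_n=D_{\lfloor n/2\rfloor}+\lambda^{\gamma n/2}.
\end{equation}

Suppose $g$ is bounded and H\"older only along stable manifolds. If there is no mismatch from time $\lceil n/2\rceil$ on, then $F^nz$ and $F^n\tz$ lie on one stable manifold, at distance at most $\lambda^{\lfloor n/2\rfloor}$. So (\ref{equi}) holds with $\sum_{k\ge n/2}D_k$ in place of $D_{\lfloor n/2\rfloor}$.

Let $f\in\mathcal H_\gamma$ and $j\ge0$. Partition the curve of $\ell$ according to the first $j+\lfloor n/2\rfloor$ symbols. On each piece $f\circ F^j$ is constant up to an error $C\|f\|_\gamma\lambda^{\gamma n/2}$, and the normalized image of the piece is a standard pair. Thus (\ref{equi}) gives
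\begin{equation}\label{two}
\Big|\int(f\circ F^j)(g\circ F^{j+n})\,d\ell\Big|\le C\|f\|_\gamma\|g\|_\gamma R_{\lfloor n/2\rfloor}.
\end{equation}
Taking $j=0$ and averaging over $\ell=\ell^\eta$, we get the same bound for $|\Cor_n(f,g)|$. Propositions \ref{summable} and \ref{poly} now give all the stated upper bounds on correlations.

In each of these cases $D_n=O(n^{-\beta})$ for some $\beta\in(0,1)$, since a summable nonincreasing sequence is $O(1/n)$. By (\ref{two}),
\[
\int\Big(\frac1n\sum_{k<n}g\circ F^k\Big)^2d\ell=O(n^{-\beta}).
\]
So the averages tend to zero $\ell$-almost everywhere along $n=\lfloor k^{2/\beta}\rfloor$, and hence along all $n$ because $g$ is bounded. Using a countable dense set of H\"older functions, we conclude that the basin of $\mu$ has full measure for every standard pair. For horizontal lines this says that the basin has full Lebesgue measure. For unstable manifolds it says that every SRB measure is carried by the basin of $\mu$, and therefore equals $\mu$.

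This proves part (a) of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, and the first assertion of Theorem \ref{thmD}.

\item \textbf{Central Limit Theorem.}

We use Gordin's method \cite{Go}. If a set $B$ depends only on $\omega_0,\ldots,\omega_{k-1}$, then the conditional probability of $\sigma^{-n}B$ given the past differs from $\hat\mu(B)$ by at most $kD_n$. So $\hat\mu$ is mixing.

Let $\mathcal F_k$ be generated by the $\omega_j$ with $j<k$, and put $\hat f_n=f\circ\pi\circ\sigma^n$. By (\ref{equi}), Proposition \ref{summable} and (\ref{shadow}), both series in
\[
\Phi=\sum_{n\ge0}\EE(\hat f_n|\mathcal F_0)+\sum_{n<0}\big(\EE(\hat f_n|\mathcal F_0)-\hat f_n\big)
\]
converge in $L^\infty(\hat\mu)$. Moreover
\[
\Psi:=\hat f_0+\Phi\circ\sigma-\Phi=\sum_{n\in\mathbb Z}\big(\EE(\hat f_n|\mathcal F_1)-\EE(\hat f_n|\mathcal F_0)\big).
\]
Thus $\Psi\circ\sigma^k$ is a bounded, stationary, ergodic sequence of martingale differences. By the martingale central limit theorem \cite{Bil}, $n^{-1/2}\sum_{k<n}\Psi\circ\sigma^k$ converges in law to the centered normal distribution of variance $\EE\Psi^2$. Since $\Phi$ is bounded, so does $n^{-1/2}\sum_{k<n}\hat f_k$.

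If $\EE\Psi^2=0$, then $|\sum_{k<n}\hat f_k|\le2\|\Phi\|_\infty$ almost everywhere. This bound holds everywhere, because $\hat f_k$ is continuous and, by (\ref{std}), $\hat\mu$ charges every cylinder. So all periodic sums vanish. Conversely, suppose they vanish, and compare $\omega$ with the periodic repetition of $\omega_0\ldots\omega_{n-1}$. By (\ref{shadow}), the sums $\sum_{k<n}\hat f_k$ are uniformly bounded, so the variance is zero. This completes the proof of Theorem \ref{thmD}.

\end{enumerate}

\section{Maps with long memory and proofs of the lower bounds.}

Condition D1 allows the side of a rectangle of width $\delta$ to oscillate on the vertical scale $\delta$. On that scale the coordinate $y$ records symbols from the distant past. We use this to make thin rectangles copy such symbols.

\begin{enumerate}

\item \textbf{A family of skew products.}

Let $(\nu_a)_{a\ge1}$ be a positive probability vector, and put $V_a=\log(14/\nu_a)\ge1$. Cut $Q$ into vertical \emph{columns} of widths $\nu_a$. A column is either left \emph{whole}, and is then the rectangle $E_{a,0}$, or it is \emph{split} into two rectangles $E_{a,s}$, $s=\pm1$, of widths $\nu_a(1+s\chi_a(y))/2$. We call $s$ the \emph{sign} of the symbol $(a,s)$. We require the rectangles in split columns to have widths at most $3/4$, and the smooth functions $\chi_a$ to satisfy
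\begin{equation}\label{chi}
|\chi_a|<1,\qquad\nu_a|\chi_a'|\le\tfrac12,\qquad\nu_a^2|\chi_a''|\le1 .
\end{equation}

For $s=-1,0,1$ divide $[\frac{3+2s}7,\frac{4+2s}7]$ into consecutive intervals of lengths $\nu_a/7$. Let $J_{a,s}$ be the closed middle half of the $a$-th one. Let $\phi_{a,s}$ be the increasing affine map which takes $[0,1]$ onto $J_{a,s}$; its slope is $e^{-V_a}$. If $E_{a,s}=\{x_-(y)\le x\le x_+(y)\}$, put
\[
f_{a,s}(x,y)=\Big(\frac{x-x_-(y)}{\delta(y)},\ \phi_{a,s}(y)\Big),\qquad\delta=x_+-x_- .
\]
Conditions G1 and G2 are clear. We have $F_{1x}=1/\delta$, $|F_{1y}|\le F_{1x}/4$, $F_{2x}=0$ and $0<F_{2y}\le1/14$. In whole columns $F_{1y}=0$. So H1--H4 hold with $\alpha=1/2$ and $K_0=\min(7/6,1/\max\nu_a)$. Finally $\delta^2|D^2F|\le C(1+\delta\max|x_\pm''|)\le C$ by (\ref{chi}), which is D1. Thus $F$ is a JN map.

The pair $\ell^\eta$ is Lebesgue measure on the horizontal line at height $y(\eta)=\lim\phi_{\eta_{-1}}\circ\cdots\circ\phi_{\eta_{-n}}(0)$. So the columns of an itinerary are independent with law $\nu$. In a split column $a$, the sign has conditional mean $\chi_a(y(\eta))$.

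\item \textbf{Copying a sign from the past.}

For each $a$ choose a smooth $\zeta_a:\mathbb R\to[-1,1]$, supported in $(0,1)$, which on $J_{a',s}$ equals $s$ if $a'\ge a$ and equals $0$ if $a'<a$. The gaps between the intervals allow us to arrange that
\[
|\zeta_a^{(k)}|\le(C_1/\nu_{a-1})^k\qquad(k=1,2),
\]
where $\nu_0=1$ and $C_1\ge1$ is an absolute constant. Our observable is $f(x,y)=\zeta_1(y)$. At height $y(\eta)$ it equals the sign of $\eta_{-1}$.

For a word $w=w_0\ldots w_{k-1}$, possibly empty, put $\phi_w=\phi_{w_{k-1}}\circ\cdots\circ\phi_{w_0}$. Its slope is $e^{-V(w)}$, where $V(w)$ is the sum of the $V_a$ over the letters of $w$. If $\eta$ ends with $(a',s)w$ for some $a'\ge a$, then $\zeta_a(\phi_w^{-1}y(\eta))=s$. For all other $\eta$ this value is zero.

In both constructions below,
\begin{equation}\label{copy}
\chi_a=b_a\sum_{w\in W_a}\zeta_{a^*}\circ\phi_w^{-1}.
\end{equation}
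Here $0<b_a<1$, the index $a^*$ depends on $a$, and $W_a$ is a finite set of words defined by a condition on their columns only. At each point at most one term of the sum will be nonzero. So (\ref{chi}) holds provided that
\begin{equation}\label{vis}
C_1\nu_a\,e^{V(w)}/\nu_{a^*-1}\le\tfrac12\qquad(w\in W_a).
\end{equation}

We can describe a stationary law explicitly. Let the columns $a_n$, $n\in\mathbb Z$, be independent with law $\nu$. If $a_n$ is split, then $\chi_{a_n}$ evaluated on the past of time $n$ is either zero or $b_{a_n}$ times the sign $\pm1$ at one earlier time. In the second case we call that time the \emph{target} of $n$. Targets are determined by the columns.

Using independent coins, \emph{link} each $n$ to its target, if it has one, with probability $b_{a_n}$. Call $n$ a \emph{root} if it is not linked to an earlier time. A root receives an independent fair sign if its column is split, and the sign $0$ otherwise. Every other time $n$ receives the sign $s_n$ of the root reached by following links from $n$. Times with an infinite chain of links all receive $+1$, or all receive $-1$.

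With either convention, the process $(a_n,s_n)$ is stationary. The symbols before time $n$ depend only on the random choices made before time $n$, so the process has the transition probabilities $p_{\ell^\eta}$. By (\ref{srb}) it defines an SRB measure, and $\int f\,d\mu=\EE s_0$. If $\sup b_a<1$, all chains are finite almost surely, and for $n\ge1$
\begin{equation}\label{root}
\Cor_n(f,f)=\EE s_0s_n=\PP(0\text{ and }n\text{ have the same root}).
\end{equation}

\item \textbf{Proof of Theorems \ref{thmB}(b) and \ref{thmA}(b).}

In each finite set $\{i:2^{-k-1}<\delta_i\le2^{-k}\}$ arrange the indices in pairs, leaving out at most one. A pair $\{i,i'\}$ gives a split column of width $\delta_i+\delta_{i'}$. A remaining index $i$ gives a whole column of width $\delta_i$. We take $b_a=1/2$, so the map will be of type $(\delta_i)$.

Let $V$ take the value $V_a$ with probability $\nu_a$. Let $Z_n$ be the sum of $n$ further independent copies of $V$. Put $C_2=\log(28C_1)$ and
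\[
v(n)=\PP(Z_{n-1}+C_2\le V)=\sum_a\nu_a\,\PP(Z_{n-1}+C_2\le V_a).
\]

\begin{Lem}\label{v}
Under the hypothesis of Theorem \ref{thmB}(b), $v(n)$ is not $O(r(cn))$ for any $c>0$.
\end{Lem}

\begin{proof}
Suppose it is. We first show that $\EE V<\infty$. Let $\bar m(x)=\EE\min(V,x)$ and $U(x)=\sum_{n\ge0}\PP(Z_n\le x)$. For $x>0$ the first $n$ with $Z_n>x$ has mean $U(x)$. Wald's identity for the summands truncated at $x$ gives $\bar m(x)U(x)\ge x$. Since $\EE U(V-C_2)=\sum v(n)<\infty$, the variable $V/\bar m(V)$ is integrable.

Both $\bar m(x)$ and $x/\bar m(x)$ are nondecreasing. So $V/\bar m(V)$ dominates all the variables $\min(V,x)/\bar m(x)$, each of which has mean $1$. If $\EE V$ were infinite, they would tend to zero pointwise as $x\to\infty$, contradicting dominated convergence.

Markov's inequality now gives $v(n)\ge\frac12\PP(V\ge2n\EE V+C_2)$. At most $e^{t/2}$ columns are wider than $e^{-t/2}$, so
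\[
\sum_i\min(\delta_i,e^{-t})\le2\sum_a\min(\nu_a,e^{-t})\le2e^{-t/2}+2\PP(V\ge t/2)=O(r(c't))
\]
for some $c'>0$. This contradicts the hypothesis.
\end{proof}

Let $v'(n)$ be the part of the sum $v(n)$ which comes from split columns. Only columns with $V_a\ge n-1$ contribute to $v(n)$, and there is at most one whole column in each dyadic range of widths. Hence $v(n)-v'(n)=O(e^{-n})$, and Lemma \ref{v} holds for $v'$ too.

A given finite set of columns contributes nothing to $v'(n)$ when $n$ is large. So we can choose inductively $n_1<n_2<\cdots$ and disjoint finite sets $A_j$ of split columns with
\[
\sum_{a\in A_j}\nu_a\,\PP(Z_{n_j-1}+C_2\le V_a)\ge j\,r(n_j/j).
\]
For $a\in A_j$ let $a^*=1$, and let $W_a$ consist of the words of length $n_j-1$ with $V(w)+C_2\le V_a$. For the other split columns let $W_a$ be empty. Words of equal length give terms with disjoint supports in (\ref{copy}), and (\ref{vis}) holds by the choice of $C_2$.

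The SRB measure is unique by Theorem \ref{thmC}(a). By (\ref{root}),
\[
\Cor_{n_j}(f,f)\ge\PP(n_j\text{ is linked to }0)\ge\tfrac12\,\PP(a_0\text{ is split})\;j\,r(n_j/j).
\]
So $\Cor_n(f,f)$ is not $O(r(cn))$ for any $c>0$. This proves Theorem \ref{thmB}(b). The case $r(t)=e^{-t}$ is Theorem \ref{thmA}(b). \qed

\item \textbf{Proof of Theorem \ref{thmC}(b) and (c).}

Fix $p\in(0,1)$, a large integer $M$ and a large number $N_0$. For $j\ge0$ put $M_j=M$ in case (b), and $M_j=(j+1)M$ in case (c). Define
\[
\Pi_0=1,\qquad\Pi_{j+1}=\Pi_j/M_j,\qquad N_j=N_0\Pi_j^{-1/p}.
\]
All columns are split, and they are numbered in increasing order of \emph{level}. Level $j$ consists of $\lceil e^{N_j}(\Pi_j-\Pi_{j+1})/14\rceil$ equal columns of total width $\Pi_j-\Pi_{j+1}$. Thus $N_j\le V_a\le N_j+1$ on level $j$. The levels from $j$ on have total width $\Pi_j=(N_0/N_j)^p$. As in the proof of Lemma \ref{v},
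\[
\Omega(t)\le2e^{-t/2}+2\PP(V\ge t/2)=O(t^{-p}).
\]

For $a$ of level $j$, let $a^*$ be the first column of level $j$, and let $b_a=1-M_j^{-4}$. Let $W_a$ consist of all words in symbols of level less than $j$ with $V(w)\le N_j/2$, including the empty word. Since $\zeta_{a^*}$ vanishes on the intervals of lower level, at most one term of (\ref{copy}) is nonzero at each point. The left side of (\ref{vis}) is at most $14C_1e^{-N_0}$ for $j=0$, and at most $C_1e^{N_{j-1}+1-N_j/2}$ for $j\ge1$. As $N_{j-1}\le N_j/4$, condition (\ref{vis}) holds for large $N_0$.

Let $n$ be a time of level $j$. Its \emph{predecessor} is the last earlier time of level at least $j$. The predecessor is the target of $n$ exactly when the word $w$ between them has $V(w)\le N_j/2$.

For $k<j$ let $G_k$ be the number of letters of level $k$ in $w$. It is geometrically distributed, with
\[
\PP(G_k\ge x)\le(1+\Pi_j/\Pi_k)^{-x}\le\exp\big(-x\Pi_j/(2\Pi_k)\big).
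\]
If $G_k<8^{k-j}N_j/N_k$ for all $k<j$, then $V(w)\le\sum2N_kG_k\le2N_j/7$. Put $q=1/p-1>0$, and assume $M^q\ge16$. A time of level $0$ always has a target. For $j\ge1$ the probability that $n$ has no target is at most
\[
\sum_{k<j}\exp\Big(-\tfrac12\,8^{k-j}(\Pi_k/\Pi_j)^q\Big)\le\sum_{i\ge0}\exp\big(-2^iM_{j-1}^q/16\big)\le M_j^{-4},
\]
provided $M$ is large; here we used $M_j\le2M_{j-1}$. So $n$ fails to be linked to its predecessor with probability at most $2M_j^{-4}$.

Now follow successive predecessors backwards, revealing columns and coins as they are needed. The level never decreases. From level $j$, each step goes to a higher level with conditional probability $1/M_j$. So once level $j$ is entered, the expected number of steps taken from it is $M_j$. Conditionally on everything revealed up to that entrance,
\begin{equation}\label{fail}
\PP(\text{some step from level }j\text{ is not a link})\le2M_j^{-3}.
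\end{equation}

In case (c), $\sum_j2M_j^{-3}<1$. So the chain of links from time $0$ is infinite with some probability $\epsilon>0$. The two conventions for infinite chains give SRB measures with $\int f\,d\mu=\epsilon$ and $\int f\,d\mu=-\epsilon$. This proves (c).

In case (b), $b_a$ is a constant less than $1$, so BIV and (\ref{root}) hold. Let $n=M^j$. Call a time $k\in[0,n)$ \emph{good} if its chain of links reaches the last time $k'\le k$ of level at least $j$, where $k'=k$ is allowed. By (\ref{fail}), each $k$ is good with probability at least $2^{-j}$.

Let $\Gamma$ be the number of good times. Let $L$ be one plus the number of times in $[0,n)$ of level at least $j$, so that $\EE L=2$. The good times have at most $L$ different roots. By (\ref{root}) and two applications of the Cauchy--Schwarz inequality,
\[
\int\Big(\sum_{k<n}f\circ F^k\Big)^2d\mu\ge\EE\frac{\Gamma^2}L\ge\frac{(\EE\Gamma)^2}{\EE L}\ge\tfrac12\,4^{-j}n^2 .
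\]
If $\Cor_n(f,f)$ were $O(n^{-\beta})$, the left side would be $O(M^{-\beta j}n^2)$. This is impossible once $M^\beta>4$, which proves (b). \qed

\item \textbf{Concluding Remarks.}

Theorems \ref{thmA} and \ref{thmB} determine exactly which sequences of widths force an exponential, stretched exponential or summable polynomial rate under D1. They do not say that every map with other widths mixes slowly: under stronger distortion conditions the decay remains exponential, as in \cite{J1}, \cite{FHS}.

Theorem \ref{thmC} shows that the correspondence between $\Omega(t)=O(t^{-p})$ and the rate $n^{-p}$ breaks down for every $p<1$. At the borderline $p=1$ our result assumes BIV and loses an arbitrarily small power of $n$. We have not determined whether these two restrictions are needed.

\end{enumerate}

\end{document}
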